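\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\aEnd}{\End^-}
\newcommand{\aAut}{\Aut^-}
\newcommand{\mul}[1]{\odot_{#1}}
\newcommand{\vphi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}

\title[A Short Proof of First's Correspondence]{A Short Proof of First's Correspondence for General Bilinear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    A theorem of First states that the anti-automorphisms of the endomorphism ring of a
    \emph{generator} $M$ correspond bijectively to the similarity classes of regular general
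    bilinear forms on $M$. For a \emph{progenerator}, the same holds for anti-endomorphisms and
    right regular forms. We prove both statements directly from the definitions. The point is
    that an anti-endomorphism of $\End(M)$ can also be applied to linear functionals on $M$.
    Once this is done, every map that has to be inverted has an inverse given by a one-line formula.
\end{abstract}

\maketitle

\section{Overview}

    All rings have a unity, and none is assumed to be commutative. Throughout, $R$ is a ring,
    $M$ is a right $R$-module, $M^*=\Hom_R(M,R)$, and $W=\End_R(M)$ acts on $M$ from the left.
    An \emph{anti-endomorphism} of $W$ is an additive map $w\mapsto w^\alpha$ from $W$ to itself
    with $1^\alpha=1$ and $(uw)^\alpha=w^\alpha u^\alpha$. We write $\aEnd(W)$ for the set of
    these maps and $\aAut(W)$ for the set of bijective ones.

    \medskip

    Over a field, a nondegenerate sesquilinear form on a finite dimensional space is determined
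    up to a scalar by its adjoint anti-automorphism; see \cite[Ch.~1]{KMRT}. First
    \cite[Th.~5.7]{FiA} extended this to all rings by allowing forms to take values in an
    arbitrary \emph{double $R$-module}. He attached a form $b_\alpha:M\times M\to K_\alpha$ to
    each $\alpha\in\aEnd(W)$ and proved that $\alpha\mapsto b_\alpha$ induces bijections
    \begin{align*}
        \aAut(W)&\cong\{\text{regular forms on $M$}\}/\!\sim
            &&\text{if $M$ is a generator,}\\
        \aEnd(W)&\cong\{\text{right regular forms on $M$}\}/\!\sim
            &&\text{if $M$ is a progenerator,}
    \end{align*}
    where $\sim$ denotes similarity. The theorem is applied in \cite{FiB} to rings that are
    Morita equivalent to their opposites. Our purpose is to give a simpler proof of it, in full
    generality (Theorem~\ref{TH:main}).

    \medskip

    The only earlier proofs we know of are those in \cite{FiA}. The argument of \cite[\S5]{FiA}
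    identifies the right adjoint of $b_\alpha$ with an instance of the natural map
    \[
        A\otimes_W\Hom_R(B,C)\to\Hom_R(B,A\otimes_WC)\ .
    \]
    It shows by reduction to free modules that this map is bijective when $A$ or $B$ is finitely
    generated projective, and then invokes Morita's theorem that a generator is finitely
    generated projective over its endomorphism ring. Uniqueness of the form is deduced afterwards,
    using the regularity of $b_\alpha$. A second argument \cite[Cor.~7.5]{FiA} reproves the
    regularity of $b_\alpha$ for bijective $\alpha$. It passes to $M^n$ and $\mathrm{M}_n(W)$, and
    relies on orthogonal sums, full idempotents and the double centralizer property of generators.

    We use none of these tools. To every $f\in M^*$ we attach a ``transpose''
    \[
        f^\alpha:K_\alpha\to M\ ,\qquad b_\alpha(x,y)\mapsto(xf)^\alpha y\ ,
    \]
    where $xf\in W$ is the operator $z\mapsto x\cdot f(z)$. Both existence statements and the
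    uniqueness statement then follow in the same way: write down a preimage and check it by
    substitution. No earlier result is quoted in the proof. Moreover, uniqueness no longer depends
    on existence, which strengthens \cite[Lm.~5.6]{FiA}.

    \medskip

    Several ingredients are not new. Everything in section~\ref{section:forms} is due to First.
    The expression $(xf)^\alpha y$ also occurs in \cite[Rm.~7.4]{FiA}, for one particular
    functional on $M^n$, as a description of $b_\alpha$ derived from the matrix ring machinery.
    Recovering a form from rank one operators is classical over division rings
    (see \cite[Ch.~1]{He}), and computing with the decompositions of $1$ in \eqref{EQ:one} below
    is the standard technique of Morita contexts (\cite{Mo}, \cite[\S18]{La}). What we add is to
    start from the maps $f^\alpha$, for all $f\in M^*$ and with no hypothesis on $M$ or $\alpha$,
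    and to observe that they alone yield the whole theorem.

    \medskip

    Section~\ref{section:forms} contains the definitions needed to state the theorem, and
    section~\ref{section:proof} contains its proof. Section~\ref{section:generization}, on which
    the proof does not depend, answers a question from \cite[Rm.~3.5]{FiA}.

\section{Forms and Anti-Endomorphisms}
\label{section:forms}

    In this section, we recall the two sides of the correspondence and the maps between them,
    following \cite[\S\S2--3]{FiA}.

    \begin{dfn}
        A \emph{double $R$-module} is an abelian group $K$ carrying two commuting right
        $R$-module structures $\mul{0}$ and $\mul{1}$. The resulting $R$-modules are denoted $K_0$
        and $K_1$, and homomorphisms of double modules must respect both structures.
        A (general) \emph{bilinear form} on $M$ is a biadditive map $b:M\times M\to K$ into a
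        double $R$-module such that
        \[
            b(xr,y)=b(x,y)\mul{0}r\ ,\qquad b(x,yr)=b(x,y)\mul{1}r
            \qquad\forall\,x,y\in M,\ r\in R\ .
        \]
        The form $b$ is
        \begin{itemize}
            \item \emph{right regular} if each $\vphi\in\Hom_R(M,K_0)$ is $b(-,y)$ for a unique $y\in M$;
            \item \emph{left regular} if each $\vphi\in\Hom_R(M,K_1)$ is $b(x,-)$ for a unique $x\in M$;
            \item \emph{regular} if it is both right and left regular.
        \end{itemize}
        It is \emph{similar} to $b':M\times M\to K'$, written $b\sim b'$, if $b'=\pi\circ b$ for
        some isomorphism of double modules $\pi:K\to K'$.
    \end{dfn}

    Let $b$ be right regular. For $w\in W$ and $y\in M$, the map $x\mapsto b(wx,y)$ lies in
    $\Hom_R(M,K_0)$, so there is a unique element $w^\alpha y\in M$ with
    \begin{equation}\label{EQ:adjoint}
        b(wx,y)=b(x,w^\alpha y)\qquad\forall\,x\in M\ .
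    \end{equation}
    The uniqueness gives $w^\alpha\in W$ and $\alpha\in\aEnd(W)$. We write $\alpha=\alpha(b)$.
    If $b$ is left regular as well, then in the same way each $u\in W$ admits exactly one $w\in W$
    with $b(wx,y)=b(x,uy)$ for all $x,y$, that is, with $w^\alpha=u$. Thus $\alpha(b)\in\aAut(W)$
    when $b$ is regular. Replacing $b$ by a similar form affects neither kind of regularity, nor
    does it change $\alpha(b)$.

    In the other direction, let $\alpha\in\aEnd(W)$. Define $K_\alpha$ to be the quotient of the
    group $M\otimes_\Z M$ by the relations
    \begin{equation}\label{EQ:relations}
        wx\otimes y=x\otimes w^\alpha y\qquad\forall\,x,y\in M,\ w\in W\ .
    \end{equation}
    Since $W$ acts $R$-linearly, the rules $(x\otimes y)\mul{0}r=xr\otimes y$ and
    $(x\otimes y)\mul{1}r=x\otimes yr$ make $K_\alpha$ into a double $R$-module, and
    $b_\alpha(x,y):=x\otimes y$ is a bilinear form. Comparing \eqref{EQ:adjoint} with
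    \eqref{EQ:relations} shows that $\alpha(b_\alpha)=\alpha$ whenever $b_\alpha$ is right regular.

\section{Transposing Linear Functionals}
\label{section:proof}

    In this section, we construct the maps $f^\alpha$ and use them to prove the correspondence.
    Fix $\alpha\in\aEnd(W)$. For $x\in M$ and $f\in M^*$, define $xf\in W$ by $(xf)z=x\cdot f(z)$.

    \begin{lem}\label{LM:transpose}
        For every $f\in M^*$, there is an $R$-linear map $f^\alpha:(K_\alpha)_1\to M$ such that
        for all $x,y\in M$ and $k\in K_\alpha$,
        \begin{align}
            f^\alpha(x\otimes y)&=(xf)^\alpha y\ ,\label{EQ:A}\\
            x\otimes f^\alpha(k)&=k\mul{0}f(x)\ .\label{EQ:B}
        \end{align}
    \end{lem}

    \begin{proof}
        The expression $(xf)^\alpha y$ is additive in $x$ and $R$-linear in $y$. It respects
        \eqref{EQ:relations} because $((wx)f)^\alpha=(w\circ xf)^\alpha=(xf)^\alpha w^\alpha$.
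        Hence \eqref{EQ:A} defines $f^\alpha$. It suffices to check \eqref{EQ:B} for
        $k=z\otimes y$, and then
        \[
            x\otimes f^\alpha(k)=x\otimes(zf)^\alpha y=(z\cdot f(x))\otimes y=k\mul{0}f(x)\ .\qedhere
        \]
    \end{proof}

    The module $M$ is a \emph{generator} if $R_R$ is a summand of some $M^n$, it is
    \emph{finitely generated projective} if it is a summand of some $R^n$, and it is a
    \emph{progenerator} if it is both. Taking components of the inclusion and the projection, we
    get finitely many $m_i\in M$, $f_i\in M^*$ in the first case, and $p_j\in M$, $g_j\in M^*$ in
    the second case, such that
    \begin{equation}\label{EQ:one}
        \sum_if_i(m_i)=1_R\ ,\qquad\text{respectively}\qquad\sum_jp_jg_j=1_W\ .
    \end{equation}
    We fix such elements whenever they exist. When $M$ is a generator, \eqref{EQ:B} gives
    \begin{equation}\label{EQ:expansion}
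        \sum_im_i\otimes f_i^\alpha(k)=k\qquad\forall\,k\in K_\alpha\ .
    \end{equation}

    \begin{prp}\label{PR:main}
        The following hold:
        \begin{enumerate}
            \item[(i)] If $M$ is finitely generated projective, then $b_\alpha$ is right regular.
            \item[(ii)] If $M$ is a generator and $\alpha$ is bijective, then $b_\alpha$ is regular.
            \item[(iii)] If $M$ is a generator and $b:M\times M\to K$ is a right regular form with
            $\alpha(b)=\alpha$, then $b\sim b_\alpha$.
        \end{enumerate}
    \end{prp}

    \begin{proof}
        (i) Given $\vphi\in\Hom_R(M,(K_\alpha)_0)$, put $y=\sum_jg_j^\alpha(\vphi(p_j))$.
        By \eqref{EQ:B},
        \[
            x\otimes y=\sum_j\vphi(p_j)\mul{0}g_j(x)=\vphi(x)\qquad\forall\,x\in M\ .
        \]
        If also $\vphi=b_\alpha(-,y')$, then \eqref{EQ:A} gives $y=\sum_j(p_jg_j)^\alpha y'=y'$.

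        \smallskip

        (ii) Given $\vphi\in\Hom_R(M,(K_\alpha)_1)$, the composite $f_i^\alpha\circ\vphi$ lies in
        $W$, so it equals $w_i^\alpha$ for a unique $w_i\in W$. Put $x=\sum_iw_im_i$.
        By \eqref{EQ:relations} and \eqref{EQ:expansion},
        \[
            x\otimes y=\sum_im_i\otimes f_i^\alpha(\vphi(y))=\vphi(y)\qquad\forall\,y\in M\ .
        \]
        If also $\vphi=b_\alpha(x',-)$, then \eqref{EQ:A} gives $w_i=x'f_i$, so
        $x=\sum_ix'\cdot f_i(m_i)=x'$. Thus $b_\alpha$ is left regular, and likewise so is
        $b_{\alpha^{-1}}$.

        The flip $x\otimes y\mapsto y\otimes x$ turns the relations \eqref{EQ:relations} for
        $\alpha$ into those for $\alpha^{-1}$. It therefore induces a group isomorphism
        $K_\alpha\to K_{\alpha^{-1}}$, which exchanges $\mul{0}$ with $\mul{1}$ and carries
        $b_\alpha(-,y)$ to $b_{\alpha^{-1}}(y,-)$. Hence $b_\alpha$ is right regular too.

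        \smallskip

        (iii) By \eqref{EQ:adjoint}, the rule $\pi(x\otimes y)=b(x,y)$ defines a homomorphism of
        double modules $\pi:K_\alpha\to K$. We show that it is bijective. Given $c\in K$, right
        regularity provides unique $y_i\in M$ with $b(x,y_i)=c\mul{0}f_i(x)$ for all $x\in M$.
        Put $k=\sum_im_i\otimes y_i$. Then
        \[
            \pi(k)=\sum_ic\mul{0}f_i(m_i)=c\ .
        \]
        If also $c=\pi(k')$, then applying $\pi$ to \eqref{EQ:B} gives
        $b(x,f_i^\alpha(k'))=c\mul{0}f_i(x)$ for all $x$. So $y_i=f_i^\alpha(k')$, and $k=k'$ by
        \eqref{EQ:expansion}.
    \end{proof}

    \begin{thm}[First]\label{TH:main}
        If $M$ is a generator, then $b\mapsto\alpha(b)$ and $\alpha\mapsto b_\alpha$ induce
        mutually inverse bijections between the similarity classes of regular bilinear forms on
        $M$ and $\aAut(W)$. If $M$ is a progenerator, they also induce mutually inverse bijections
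        between the similarity classes of right regular bilinear forms on $M$ and $\aEnd(W)$.
    \end{thm}

    \begin{proof}
        By section~\ref{section:forms}, the map $b\mapsto\alpha(b)$ is constant on similarity
        classes and takes values in the stated set. The form $b_\alpha$ has the required
        regularity by Proposition~\ref{PR:main}(ii) in the first case and by
        Proposition~\ref{PR:main}(i) in the second, and so $\alpha(b_\alpha)=\alpha$. Finally,
        $b_{\alpha(b)}\sim b$ by Proposition~\ref{PR:main}(iii).
    \end{proof}

    \begin{remark}
        As in \cite{FiA}, involutions correspond to symmetric forms. Here $b:M\times M\to K$ is
        \emph{symmetric} if $b(x,y)=\theta(b(y,x))$ for some additive $\theta:K\to K$ that
        exchanges $\mul{0}$ with $\mul{1}$ and satisfies $\theta^2=\id_K$. If $\alpha^2=\id_W$,
        then the flip is such a map for $b_\alpha$. Conversely, let $b$ be symmetric and right
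        regular, and put $\alpha=\alpha(b)$. Applying $\theta$ to \eqref{EQ:adjoint} gives
        $b(y,wx)=b(w^\alpha y,x)=b(y,w^{\alpha\alpha}x)$, so $\alpha^2=\id_W$.
    \end{remark}

    \begin{remark}
        The notation $f^\alpha$ is explained as follows. For $x\in M$ and $r\in R$, write
        $x^\alpha$ for the map $y\mapsto x\otimes y$ and $r^\alpha$ for the map
        $k\mapsto k\mul{0}r$. Then \eqref{EQ:relations}, \eqref{EQ:A} and \eqref{EQ:B} read
        \[
            (wx)^\alpha=x^\alpha\circ w^\alpha\ ,\qquad
            (xf)^\alpha=f^\alpha\circ x^\alpha\ ,\qquad
            (f(x))^\alpha=x^\alpha\circ f^\alpha\ .
        \]
        When $M$ is a space of column vectors over a field and $\alpha$ is the transposition of
        square matrices, these are the usual rules for transposing columns and rows.
    \end{remark}

\section{On a Question of First}
\label{section:generization}

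    The form $b_{\alpha(b)}$ is called the \emph{generization} of the right regular form $b$, and
    \cite[Rm.~3.5]{FiA} leaves open whether it must be right regular. Its right regularity is a
    hypothesis of the uniqueness statement \cite[Lm.~5.6]{FiA}, and for arbitrary
    $\alpha\in\aEnd(W)$, the form $b_\alpha$ can fail to be right regular even on a generator
    \cite[Exs.~9.4, 9.5]{FiA}. Since Proposition~\ref{PR:main}(iii) has no such hypothesis, it
    answers the question for generators.

    \begin{cor}
        Every right regular form on a generator is similar to its generization, and the latter is
        therefore right regular. In particular, two right regular forms on a generator are similar
        if and only if they induce the same anti-endomorphism.\qed
    \end{cor}

    For arbitrary modules, the answer is negative. The module in the next example and the failure
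    of regularity of $b_\alpha$ are taken from \cite[Ex.~9.2]{FiA}. We only shrink the codomain of
    the multiplication form considered there.

    \begin{example}
        Let $R=F[s,t]$ with $F$ a field, let $M=sR+tR$, and let $K=s^2R+stR+t^2R$, with both
        $\mul{0}$ and $\mul{1}$ given by multiplication. Define $b:M\times M\to K$ by $b(x,y)=xy$.
        Every $\vphi\in M^*$ satisfies $\vphi(s)t=\vphi(t)s$, so it is multiplication by a unique
        $r\in R$. Hence $W=R$. As $rM\subseteq K$ exactly when $r\in M$, the form $b$ is regular,
        and $\alpha:=\alpha(b)$ is the identity of $R$.

        Now $K_\alpha=M\otimes_RM$, on which $\mul{0}$ and $\mul{1}$ coincide. Suppose the
        $R$-linear map $x\mapsto t\otimes x$ were $b_\alpha(-,y)$ for some $y\in M$. Then
        $t\otimes s=s\otimes y$, and multiplying out gives $y=t$. But $t\otimes s\neq s\otimes t$,
        because their images in $(M/K)\otimes_F(M/K)$ are distinct members of a basis. So the
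        generization of the regular form $b$ is not right regular.
    \end{example}

\end{document}
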